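\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools,bm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\newtheorem*{theor3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title[Combinatorial mutations between different Lie types]{Combinatorial mutations between Newton--Okounkov bodies\\ of flag varieties of different Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}
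\subjclass[2020]{Primary 05E10; Secondary 13F60, 14M15, 14M25, 52B20}
\keywords{Newton--Okounkov body, combinatorial mutation, flag variety, Gelfand--Tsetlin polytope, continued fraction}

\begin{document}

\begin{abstract}
Fujita and Higashitani connected the Newton--Okounkov bodies of a fixed flag variety which come from its cluster structure by combinatorial mutations. We show that such mutations also connect the bodies of different flag varieties. For all full flag varieties of a given dimension $d \leq 8$, the anticanonical bodies lie in a single mutation class, that of the $d$-dimensional cube. In types $A_n$, $B_n$, $C_n$ of arbitrary rank, the class contains a prism, whose toric variety is not a degeneration of the flag variety when $n \geq 2$. We also connect the FFLV polytope of the point-hyperplane incidence variety with a body of the product of a projective space and a quadric. The main tool is a sequence of mutations which sorts the side lengths of a family of boxes.
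\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polarized projective variety $(X, \mathcal{L})$ has a Newton--Okounkov body $\Delta(X, \mathcal{L}, v)$ for each valuation $v$ of full rank on $\C(X)$ (see \cite{KK, LM}). When the value semigroup is finitely generated, the body is a polytope and describes a toric degeneration of $X$ \cite{And}. For flag varieties, the string polytopes, the Nakashima--Zelevinsky polytopes and the FFLV polytopes are all of this form.

Combinatorial mutations, due to Akhtar--Coates--Galkin--Kasprzyk \cite{ACGK}, are piecewise-linear operations on polytopes which preserve the Ehrhart function. Fujita--Higashitani \cite{FH} proved that, for a fixed simply-laced group and a fixed weight, they connect all the bodies attached to seeds by Fujita--Oya \cite{FO}. They also connected Gelfand--Tsetlin polytopes with FFLV polytopes in types $A$ and $C$. The current version of \cite{FO} removes the simply-laced hypothesis. Later work treats matching field polytopes \cite{CHM, CMZ}, partial flag varieties \cite{CKKP}, and the unimodular classification of cluster polytopes in small rank \cite{HKL}. In each of these results the variety is fixed. Our purpose is to let it vary.

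\begin{ntn}
The letters $N$ and $M$ denote mutually dual lattices, with associated real vector spaces $N_\R$ and $M_\R$. For $\Delta \subseteq M_\R$, put $\Delta^\ast \coloneqq \{v \in N_\R \mid \langle u, v \rangle \geq -1 \text{ for all } u \in \Delta\}$. If $\Delta$ has exactly one interior lattice point ${\bm c}$, then $\Delta^\vee \coloneqq (\Delta - {\bm c})^\ast$. We write $\Delta \sim \Delta'$ if two polytopes are joined by combinatorial mutations in $M_\R$ and unimodular affine transformations, with every intermediate polytope convex (see Definition \ref{d:equiv}). This is the relation used in \cite[Theorem 2]{FH}.
\end{ntn}

Let $G$ be a simply-connected complex semisimple group with Borel subgroup $B$, and put $d \coloneqq \dim_\C G/B$. Let $\mathcal{L}_\lambda$ be the line bundle on $G/B$ of a dominant weight $\lambda$, and $\rho$ the sum of the fundamental weights, so that $\mathcal{L}_{2\rho}$ is anticanonical. For a seed ${\bf s}$ of the cluster structure on the open unipotent cell, $v_{\bf s}$ denotes the valuation of \cite{FO}. Weyl's formula gives
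\[
\dim H^0(G/B, \mathcal{L}_{k\rho}) = (k+1)^d.
\]
Thus $\Delta(G/B, \mathcal{L}_{k\rho}, v_{\bf s})$ has the Ehrhart polynomial of the cube $[0,k]^d$, whatever the root system is. Our first result realizes this coincidence by mutations.

\begin{theor1}[{Theorem \ref{t:cube}}]
Assume that each simple factor of $G$ has type $A_1$, $A_2$, $A_3$, $B_2 = C_2$ or $G_2$; this is automatic if $d \leq 8$. Then the following hold for every seed ${\bf s}$.
\begin{enumerate}
\item[{\rm (1)}] For $k \in \Z_{>0}$, we have $\Delta(G/B, \mathcal{L}_\lambda, v_{\bf s}) \sim [0,k]^d$ if and only if $\lambda = k\rho$.
\item[{\rm (2)}] Up to unimodular transformations, $\Delta(G/B, \mathcal{L}_{2\rho}, v_{\bf s})^\vee$ is related to the cross-polytope ${\rm conv}(\pm {\bm e}_1, \ldots, \pm {\bm e}_d)$ by combinatorial mutations in $N_\R$.
\end{enumerate}
In particular, the anticanonical bodies of two such groups are mutation equivalent if and only if the two flag varieties have the same dimension.
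\end{theor1}

For instance, the anticanonical string polytopes and Nakashima--Zelevinsky polytopes of types
\[
G_2,\quad A_3,\quad A_2 \times A_2,\quad B_2 \times A_1^2,\quad A_2 \times A_1^3,\quad A_1^6
\]
all lie in one class. The case $A_2$ of Theorem 1 is essentially known. It reflects the two Minkowski decompositions of the hexagon, which give the two smoothings $SL_3/B$ and $(\PP^1)^3$ of the cone over the del Pezzo surface of degree $6$ (see \cite{Alt, Pet}). We are not aware of earlier results of this kind for $B_2$, $A_3$ or $G_2$.

The first step towards the cube can be taken in every rank.

\begin{theor2}[{Theorem \ref{t:prism} and Corollary \ref{c:not_degeneration}}]
Let $G$ be of type $A_n$, $B_n$ or $C_n$ with $n \geq 2$, and let $k \in \Z_{>0}$.
\begin{enumerate}
\item[{\rm (1)}] There is an explicit rational polytope $Q$ such that $\Delta(G/B, \mathcal{L}_{k\rho}, v_{\bf s}) \sim [0,k] \times Q$ for all ${\bf s}$.
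\item[{\rm (2)}] The toric variety of $[0,k] \times Q$ is not a flat projective degeneration of $G/B$.
\end{enumerate}
\end{theor2}

Hence in these types the mutation class always contains polytopes which do not come from toric degenerations of $G/B$. Among partial flag varieties, we obtain an equivalence between different Lie types in each odd dimension $2n-1 \geq 3$.

\begin{theor3}[{Theorem \ref{t:incidence}}]
Let $n \geq 2$ and $k \in \Z_{>0}$, and let $\mathcal{Q}^n$ be the smooth $n$-dimensional quadric. Then the polytope $FFLV(k\varpi_1 + k\varpi_n)$ of the point-hyperplane incidence variety of $\PP^n$ is equivalent under $\sim$ to a Newton--Okounkov body of $(\PP^{n-1} \times \mathcal{Q}^n, \mathcal{O}(k,k))$. In the anticanonical case $k = n$, the dual polytopes are related by combinatorial mutations in $N_\R$ up to unimodular transformations.
\end{theor3}

The proofs of Theorems 1 and 2 rest on a sorting principle (Corollary \ref{c:sorting}). If a polytope is fibered in boxes whose side lengths are suitable concave functions on the base, then its class depends only on the \emph{unordered} collection of side lengths at each point of the base. The first row of a Gelfand--Tsetlin pattern of weight $k\rho$ ranges over such a box. Its longest side always has length $k$, although the position of that side varies, and sorting allows us to split it off.

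The statement one would most like to have is Theorem 1 for every semisimple $G$. We neither prove nor disprove it. The smallest cases left open are $B_3$, $C_3$ and $A_4$, where our result is Theorem 2.

\section{Combinatorial mutations and Newton--Okounkov bodies}

In Section \ref{ss:mutations}, we fix the equivalence relation and prove two general facts about it. Section \ref{ss:NO} collects the known results on flag varieties that we use. Throughout, $[c]_+ \coloneqq \max\{c, 0\}$.

\subsection{Basic properties of combinatorial mutations}\label{ss:mutations}

A primitive vector $w \in M$ and a lattice polytope $F \subseteq w^\perp \subseteq N_\R$ determine the \emph{combinatorial mutation in $M_\R$}
\[
\varphi_{w,F}(u) \coloneqq u - \min\{\langle u, v \rangle \mid v \in F\}\, w.
\]

\begin{defi}[{cf.\ \cite[Definition 3.7]{FH}}]\label{d:equiv}
We write $P \sim P'$ if there are rational convex polytopes $P = P_0, P_1, \ldots, P_l = P'$ such that each $P_i$ is the image of $P_{i-1}$ under a map $\varphi_{w,F}$ or under a unimodular affine transformation.
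\end{defi}

This is an equivalence relation, because $\varphi_{w,F}^{-1} = \varphi_{-w,F}$. It preserves Ehrhart functions, and $P \sim P'$ implies $P \times P'' \sim P' \times P''$.

A function $\psi \colon \R^p \to \R$ is \emph{integral concave} if it is the minimum of finitely many affine functions with integer coefficients. We call it \emph{conical} if these affine functions can be chosen to agree at some lattice point $x_0$. In that case $\psi(x) = \psi(x_0) + \min\{\langle x - x_0, v\rangle \mid v \in F\}$ for a lattice polytope $F$. Hence the two shears
\begin{equation}\label{eq:shear}
(x, y) \mapsto (x, y \pm \psi(x))
\end{equation}
of $\R^p \times \R$ are combinatorial mutations composed with integral translations.

\begin{lem}\label{l:flatten}
Let $D \subseteq \R^p$ be a rational polyhedron, $-f$ a conical function, and $g$ an integral concave function. If $P = \{(x,y) \mid x \in D,\ f(x) \leq y \leq g(x)\}$ is a polytope, then
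\[
P \sim \{(x,y) \mid x \in D,\ 0 \leq y \leq g(x) - f(x)\}.
\]
In particular, the class of $P$ depends only on $D$ and on the length $g - f$.
\end{lem}

\begin{proof}
The second set is the image of $P$ under a shear \eqref{eq:shear}, and it is convex since $g - f$ is concave.
\end{proof}

For the mutation ${\rm mut}_w(\,\cdot\,, F)$ of lattice polytopes in $N_\R$, we refer to \cite[Definition 5]{ACGK}. We only need the following fact (see \cite{ACGK, Hig} and \cite[Propositions 3.4, 3.5]{FH}):
\begin{enumerate}
\item[$(\ast)$] if a polytope $P \subseteq M_\R$ contains $0$ in its interior, $P^\ast$ is a lattice polytope, and $\varphi_{w,F}(P)$ is convex, then ${\rm mut}_w(P^\ast, F)$ is a well-defined lattice polytope whose polar dual is $\varphi_{w,F}(P)$.
\end{enumerate}
We say that a full-dimensional polytope $P$ \emph{has a lattice dual} if $(P - {\bm c})^\ast$ is a lattice polytope for some interior lattice point ${\bm c}$. Then ${\bm c}$ is the only interior lattice point. Definition \ref{d:equiv} permits mutations centered at arbitrary lattice points, but the next proposition shows that they can always be recentered at ${\bm c}$.

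\begin{prop}\label{p:dual}
If $P$ has a lattice dual and $P \sim P'$, then $P'$ has a lattice dual. Moreover, $P^\vee$ and $(P')^\vee$ are related by combinatorial mutations in $N_\R$ up to unimodular transformations.
\end{prop}

\begin{proof}
It suffices to treat $P' = \varphi_{w,F}(P)$. After a change of basis and integral translations of $P$ and $P'$, we may assume that ${\bm c} = 0$ and that the map is $(x,y) \mapsto (x, y + \psi(x))$, where $\psi$ is integral concave and $\psi(0) = 0$. Let $D$ be the projection of $P$ to the $x$-space. Since $P^\ast$ is a lattice polytope, the lower boundary of $P$ is the graph of $-f$ over $D$, where
\[
f(x) = \min_i \frac{1 + \ell_i(x)}{n_i}, \qquad \ell_i \text{ linear},\quad n_i \in \Z_{>0}.
\]
The convexity of $P'$ implies that $f - \psi$ is concave on $D$.

Fix $x \in D$. For a piecewise-affine function $h$ on $D$, consider the step function
\[
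\iota_h(\theta) \coloneqq h(\theta x) - \theta \tfrac{d}{d\theta} h(\theta x) \qquad (0 < \theta < 1),
\]
which records the constant term of the affine piece of $h$ at $\theta x$. It is nondecreasing if $h$ is concave. Thus both $\iota_\psi$ and $\iota_f - \iota_\psi$ are nondecreasing. As $\iota_f$ takes values in $(0,1]$, the total increase of $\iota_\psi$ is less than $1$. Since $\iota_\psi$ takes integer values and vanishes for small $\theta$, it vanishes identically. Therefore $\psi(\theta x) = \theta\psi(x)$ for $0 \leq \theta \leq 1$.

It follows that, on $D$, the function $\psi$ is the minimum of those of its affine pieces which vanish at $0$. Hence $P' = \varphi_{w,F_0}(P)$ for a lattice polytope $F_0 \subseteq w^\perp$, and $(\ast)$ completes the proof.
\end{proof}

\subsection{Newton--Okounkov bodies of flag varieties}\label{ss:NO}

For a reduced word ${\bm i}$ of the longest element of the Weyl group, let $\Delta_{\bm i}(\lambda)$ be the string polytope and $\widetilde{\Delta}_{\bm i}(\lambda)$ the Nakashima--Zelevinsky polytope.

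\begin{thm}[{\cite[Proposition A, Theorems B, C, D]{FO} and \cite[Proposition 3.8]{FH}}]\label{t:known}
Fix a semisimple group $G$ and a dominant weight $\lambda$. Then the bodies $\Delta(G/B, \mathcal{L}_\lambda, v_{\bf s})$ for all ${\bf s}$, and the polytopes $\Delta_{\bm i}(\lambda)$, $\widetilde{\Delta}_{\bm i}(\lambda)$ for all ${\bm i}$, lie in one class for $\sim$.
\end{thm}

By \cite[Theorems 2, 3]{FH}, this class also contains the FFLV polytope in types $A$ and $C$. In view of Theorem \ref{t:known}, we may work with one string polytope for each group. We use the following descriptions, all due to Littelmann.

\begin{ex}[{\cite[Sections 5, 6]{Lit}}]\label{ex:GT}
In types $A_n$, $B_n$, $C_n$, one of the polytopes $\Delta_{\bm i}(k\rho)$ is unimodularly equivalent to a Gelfand--Tsetlin polytope, which we denote by $GT_{A_n}(k\rho)$, $GT_{B_n}(k\rho)$ or $GT_{C_n}(k\rho)$. Its points are arrays with a fixed top row $(\lambda_1, \ldots, \lambda_n, \lambda_{n+1} = 0)$, in which the $j$-th variable of each row lies between the $(j+1)$-st and the $j$-th entry of the row above.
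\begin{itemize}
\item In type $A_n$, we have $\lambda_i = (n+1-i)k$, and the rows below the top have $n, n-1, \ldots, 1$ variables.
\item In type $C_n$, the top row is the same. The rows below it have $n, n-1, n-1, \ldots, 1, 1$ variables, and a constant entry $0$ is appended to the second, fourth, \dots\ of them.
\item In type $B_n$, the arrays have the same shape as in type $C_n$, with $\lambda_i = (n + \frac12 - i)k$ for $i \leq n$.
\end{itemize}
In types $A_n$ and $C_n$, the lattice points are the integral arrays. In type $B_n$, they are the arrays in which the last variables of the first, third, \dots\ rows lie in $\frac12\Z$, and all other variables lie in $\frac k2 + \Z$.
\end{ex}

\begin{ex}[{\cite[Sections 1, 2]{Lit}}]\label{ex:G2}
Let $G$ be of type $G_2$ with $\alpha_1$ short, and ${\bm i} = (2,1,2,1,2,1)$. Then $\Delta_{\bm i}(k\rho) \subseteq \R^6$ is defined by
\begin{align*}
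0 &\leq a_6 \leq k, & \tfrac12 a_4 &\leq a_3 \leq k + a_4 - 2a_5 + a_6,\\
a_6 &\leq a_5 \leq k + a_6, & a_3 &\leq a_2 \leq k + 3a_3 - 2a_4 + 3a_5 - 2a_6,\\
2a_5 &\leq a_4 \leq k + 3a_5 - 2a_6, & 0 &\leq a_1 \leq k + a_2 - 2a_3 + a_4 - 2a_5 + a_6.
\end{align*}
\end{ex}

\section{Sorting by combinatorial mutations}

In this section, we mutate a box into a polytope whose inequalities are symmetric in the side lengths. The mutations remain valid when the side lengths are conical functions of further coordinates.

\subsection{Polytopes defined by closed walks}

A \emph{closed walk of order $j$} is a sequence $(i_1, \ldots, i_{2j-1})$ of positive integers such that $i_1 = i_{2j-1} = 1$ and $|i_{l+1} - i_l| = 1$ for all $l$. Its entries are at most $j$.

\begin{defi}
For $e_1, \ldots, e_r \in \R$, let $\mathcal{F}_r(e_1, \ldots, e_r)$ be the set of $(a_1, \ldots, a_r) \in \R_{\geq 0}^r$ such that
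\[
a_{i_1} + a_{i_2} + \cdots + a_{i_{2j-1}} \leq e_j
\]
for all $1 \leq j \leq r$ and all closed walks $(i_1, \ldots, i_{2j-1})$ of order $j$. If the $e_j$ are integral concave functions on $\R^p$ and $D \subseteq \R^p$ is a rational polyhedron, then we put
\[
\mathcal{F}_r(D; e_1, \ldots, e_r) \coloneqq \{(x, a) \mid x \in D,\ a \in \mathcal{F}_r(e_1(x), \ldots, e_r(x))\}.
\]
This set is a rational polyhedron.
\end{defi}

\begin{ex}\label{ex:F3}
The polytope $\mathcal{F}_3(e_1,e_2,e_3) \subseteq \R_{\geq 0}^3$ is given by
\[
a_1 \leq e_1,\qquad 2a_1 + a_2 \leq e_2,\qquad 3a_1 + 2a_2 \leq e_3,\qquad 2a_1 + 2a_2 + a_3 \leq e_3.
\]
The first inequality defines $\mathcal{F}_1(e_1)$, and the first two define $\mathcal{F}_2(e_1,e_2)$.
\end{ex}

For a formal power series $\psi$ in $\xi$, put $T_t(\psi) \coloneqq 1/(t - \xi\psi)$. Decomposing a closed walk at its returns to $1$ gives the classical continued fraction expansion (see \cite{Fla}): for $1 \leq j \leq r$,
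\begin{equation}\label{eq:moments}
\mu_j(t_1, \ldots, t_r) \coloneqq [\xi^{j-1}]\, T_{t_1} \cdots T_{t_r}(0) = \sum \frac{1}{t_{i_1} t_{i_2} \cdots t_{i_{2j-1}}}.
\end{equation}
Here $[\xi^{j-1}]$ extracts a coefficient, and the sum runs over the closed walks of order $j$.

\subsection{Insertion of an interval}

\begin{thm}\label{t:insertion}
Let $r \geq 0$, let $D \subseteq \R^p$ be a rational polyhedron, $e_1, \ldots, e_r$ integral concave functions, and $m$ a conical function on $\R^p$. Assume that
\[
P \coloneqq \{(x, a, z) \mid (x,a) \in \mathcal{F}_r(D; e_1, \ldots, e_r),\ 0 \leq z \leq m(x)\}
\]
is a polytope. Put $e_j' \coloneqq \min\{e_j, e_{j-1} + m\}$, where $e_0 \coloneqq 0$ and $e_{r+1} \coloneqq +\infty$. Then
\[
P \sim \mathcal{F}_{r+1}(D; e_1', \ldots, e_{r+1}').
\]
\end{thm}

\begin{proof}
\noindent{\bf Step 1: the intermediate polytopes.}
Let $t_1, \ldots, t_r, Z, E_1, \ldots, E_r, q$ be indeterminates, and put
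\[
R_Z(\psi) \coloneqq \frac{1 + q\psi/Z}{Z - \xi\psi}.
\]
For $0 \leq i \leq r$, define
\begin{align*}
S_i &\coloneqq T_{t_1} \cdots T_{t_i}\, R_Z\, T_{t_{i+1}} \cdots T_{t_r}(0),\\
W_i &\coloneqq t_1 + \cdots + t_r + Z + \frac qZ + \sum_{j=1}^r E_j\, [\xi^{j-1}] S_i.
\end{align*}
Expanding the geometric series, we see that $W_i$ is a Laurent polynomial with nonnegative coefficients, in which $q$ and the $E_j$ occur only with nonnegative exponents. Let $W_i^{\rm trop}(x, a, z)$ be its tropicalization, in which sums become minima, products become sums, and
\[
t_j \mapsto a_j,\qquad Z \mapsto z,\qquad E_j \mapsto e_j(x),\qquad q \mapsto m(x).
\]
By the condition on the exponents, $W_i^{\rm trop}$ is integral concave. Hence
\[
P_i \coloneqq \{(x,a,z) \mid x \in D,\ W_i^{\rm trop}(x,a,z) \geq 0\}
\]
is a rational convex polyhedron.

\smallskip
\noindent{\bf Step 2: the two ends.}
Since $R_Z(0) = T_Z(0)$, and since a closed walk of order $j \leq r$ does not reach $r+1$, we have $[\xi^{j-1}]S_r = \mu_j(t_1, \ldots, t_r)$ for $j \leq r$. Thus $P_r = P$ by \eqref{eq:moments}.

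Next, put $\psi \coloneqq T_{t_1} \cdots T_{t_r}(0)$ and $S \coloneqq T_Z(\psi)$. From $\xi\psi S = ZS - 1$, we get
\[
S_0 = S + \frac qZ \psi S = S + \frac q\xi \Bigl(S - \frac1Z\Bigr).
\]
Write $\mu_j' \coloneqq \mu_j(Z, t_1, \ldots, t_r)$. Then $[\xi^{j-1}]S_0 = \mu_j' + q\mu_{j+1}'$ and $q/Z = q\mu_1'$. With $E_0 \coloneqq 1$ and $E_{r+1} \coloneqq 0$, this gives
\[
W_0 = Z + t_1 + \cdots + t_r + \sum_{j=1}^{r+1} (E_j + qE_{j-1})\, \mu_j'.
\]
Therefore $P_0 = \mathcal{F}_{r+1}(D; e_1', \ldots, e_{r+1}')$, with the fiber coordinates ordered as $(z, a_1, \ldots, a_r)$.

\smallskip
\noindent{\bf Step 3: the mutations.}
Put $Z' \coloneqq t + q/Z$ and $t' \coloneqq tZ/Z'$. Then $t'Z' = tZ$ and $t' + q/Z' = Z$. It follows that $t + Z + q/Z = t' + Z' + q/Z'$, and that
\begin{equation}\label{eq:commute}
\begin{pmatrix} 0 & 1 \\ -\xi & t \end{pmatrix}
\begin{pmatrix} q/Z & 1 \\ -\xi & Z \end{pmatrix}
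=
\begin{pmatrix} -\xi & Z \\ -\xi Z' & tZ - \xi \end{pmatrix}
=
\begin{pmatrix} q/Z' & 1 \\ -\xi & Z' \end{pmatrix}
\begin{pmatrix} 0 & 1 \\ -\xi & t' \end{pmatrix}.
\end{equation}
In terms of fractional linear maps, \eqref{eq:commute} says that $T_t R_Z = R_{Z'} T_{t'}$. Taking $t = t_i$ with $1 \leq i \leq r$, we conclude that the substitution $(t_i, Z) \mapsto (t', Z')$ turns $W_{i-1}$ into $W_i$.

This substitution is subtraction-free, so the identity can be tropicalized. Hence $P_{i-1}$ is the image of $P_i$ under the bijection which fixes $x$, the $a_j$ with $j \neq i$, and $y \coloneqq a_i + z$, and which sends
\[
z \mapsto \min\{y, m(x)\} - z.
\]
If the affine pieces of $m$ agree at a lattice point $x_0$, then those of $\min\{y, m(x)\}$ agree at $(x_0, m(x_0))$. So the latter function is conical, and in the lattice coordinates $(y,z)$ our bijection is a reflection followed by a shear \eqref{eq:shear}. Thus every $P_i$ is bounded, and $P_r \sim P_{r-1} \sim \cdots \sim P_0$.
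\end{proof}

\begin{cor}\label{c:sorting}
Let $D \subseteq \R^p$ be a rational polyhedron, and $m_1, \ldots, m_r$ conical functions such that
\[
P \coloneqq \{(x, z_1, \ldots, z_r) \mid x \in D,\ 0 \leq z_i \leq m_i(x) \text{ for all } i\}
\]
is a polytope. Let $e_j(x)$ be the sum of the $j$ smallest numbers among $m_1(x), \ldots, m_r(x)$.
\begin{enumerate}
\item[{\rm (1)}] We have $P \sim \mathcal{F}_r(D; e_1, \ldots, e_r)$.
\item[{\rm (2)}] If $\max_i m_i$ is a constant $k$, then $P \sim [0,k] \times \mathcal{F}_{r-1}(D; e_1, \ldots, e_{r-1})$.
\end{enumerate}
\end{cor}

\begin{proof}
Note that $e_j = \min_{|J| = j} \sum_{i \in J} m_i$ is integral concave. For (1), insert $z_1, \ldots, z_r$ one at a time by Theorem \ref{t:insertion}, counting the coordinates not yet inserted as part of the base. Under the hypothesis of (2), we have $e_j \leq e_{j-1} + k$ for $j < r$, and $e_r = e_{r-1} + k$. Theorem \ref{t:insertion} with $m = k$ therefore gives
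\[
[0,k] \times \mathcal{F}_{r-1}(D; e_1, \ldots, e_{r-1}) \sim \mathcal{F}_r(D; e_1, \ldots, e_r),
\]
and (2) follows from (1).
\end{proof}

\begin{rem}
Inequalities of the same shape as those of $\mathcal{F}_r$ describe the monomial bases of $\mathfrak{sl}_2$ fusion products found by Chari--Venkatesh \cite{CV}. The identity \eqref{eq:commute} is a form of the commutation relation between a Chevalley generator and a whirl in a loop group (see \cite{LP}). What Theorem \ref{t:insertion} adds is that every intermediate step stays convex when the parameters are concave functions.
\end{rem}

\section{Case of full flag varieties}

We prove Theorem 2 in Section \ref{ss:prism}, and Theorem 1 in the remaining subsections. Fix $k \in \Z_{>0}$.

\subsection{Splitting off an interval}\label{ss:prism}

Consider one of the Gelfand--Tsetlin polytopes of Example \ref{ex:GT}. Let $a_1, \ldots, a_n$ be the variables in the first row below the top, and $b_1, \ldots, b_{n-1}$ those in the second. Let $D$ be the polyhedron in the variables other than $a_1, \ldots, a_n$ which is defined by the inequalities not involving $a_1, \ldots, a_n$. Put $s_i \coloneqq b_i - \lambda_{i+1}$ for $1 \leq i \leq n-1$, and $s_0 = s_n \coloneqq 0$. Define
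\begin{equation}\label{eq:lengths}
m_i \coloneqq k - [-s_{i-1}]_+ - [s_i]_+ \qquad (1 \leq i \leq n),
\end{equation}
except that $m_n \coloneqq k - 2[-s_{n-1}]_+$ in type $B_n$. The $s_i$ are lattice coordinates, and the $m_i$ are conical. Let $e_j$ be the sum of the $j$ smallest $m_i$, and set
\[
Q \coloneqq \mathcal{F}_{n-1}(D; e_1, \ldots, e_{n-1}).
\]

\begin{thm}\label{t:prism}
If $G$ is of type $A_n$, $B_n$ or $C_n$, then $\Delta(G/B, \mathcal{L}_{k\rho}, v_{\bf s}) \sim [0,k] \times Q$ for every seed ${\bf s}$.
\end{thm}

\begin{proof}
By Theorem \ref{t:known}, we may replace the body by the Gelfand--Tsetlin polytope. Over a point of $D$, the variables $a_i$ range independently over the intervals
\[
\lambda_{i+1} + [s_i]_+ \leq a_i \leq \lambda_i - [-s_{i-1}]_+.
\]
The length of the $i$-th interval is $m_i$; in type $B_n$, the last one is measured in the lattice coordinate $2a_n$. Applying Lemma \ref{l:flatten} to each $a_i$, we reach the polytope $P$ of Corollary \ref{c:sorting}.

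Clearly $m_i \leq k$ for all $i$. Let $i \geq 1$ be the least index with $s_i \leq 0$, which exists since $s_n = 0$. Then $s_{i-1} \geq 0$, so that $m_i = k$. Hence $\max_i m_i = k$ everywhere, and Corollary \ref{c:sorting} (2) applies.
\end{proof}

\begin{cor}\label{c:not_degeneration}
Let $n \geq 2$, and let $X_0$ be the normal toric variety of $[0,k] \times Q$. Then there is no flat projective family over a smooth curve with special fiber $X_0$ and general fiber $G/B$.
\end{cor}

\begin{proof}
Suppose that such a family exists. The variety $X_0$ has $\PP^1$ as a direct factor; let $\mathcal{N}$ be the pullback of $\mathcal{O}_{\PP^1}(1)$. Globally generated line bundles on a complete toric variety have no higher cohomology, so $H^2(X_0, \mathcal{O}) = H^1(X_0, \mathcal{N}) = 0$. Consequently, after an \'etale base change, $\mathcal{N}$ and its two generating sections extend to the family. On nearby fibers, the two sections remain linearly independent and have no common zero. They define a surjection $G/B \to \PP^1$.

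On the other hand, a base point free linear system in a nontrivial line bundle on $G/B$ has image of dimension $\dim G/P$ for a proper parabolic subgroup $P$. This dimension is at least $2$ when $G$ is simple of rank at least $2$, a contradiction.
\end{proof}

\subsection{Type $A_2$ and type $C_2$ cases}

In the square $\{(u,v)\} = [0,k]^2$, fix $s = u - v$. Then $v$ ranges over $[-s]_+ \leq v \leq k - [s]_+$, and Lemma \ref{l:flatten} gives
\begin{equation}\label{eq:square}
[0,k]^2 \sim \{(s,a) \mid 0 \leq a \leq k - |s|\}.
\end{equation}
The same argument applies in the presence of further coordinates whose constraints depend on $(u,v)$ only through $s$.

\begin{prop}\label{p:A2C2}
We have $GT_{A_2}(k\rho) \sim [0,k]^3$ and $GT_{C_2}(k\rho) \sim [0,k]^4$.
\end{prop}

\begin{proof}
In both types, $e_1 = k - |s|$ with $s = s_1$. In type $A_2$, the polytope $Q$ is the triangle in \eqref{eq:square}, and the first assertion follows from Theorem \ref{t:prism}. In type $C_2$, we have $b_1 = k + s$, so that
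\begin{align*}
Q &= \{(s,a,c) \mid 0 \leq a \leq k - |s|,\ 0 \leq c \leq k + s\}\\
&\sim \{(u,v,c) \mid 0 \leq u, v \leq k,\ 0 \leq c \leq k + u - v\}.
\end{align*}
The last polytope is $GT_{A_2}(k\rho)$, with rows $(k+u, v)$ and $(v + c)$. Thus the second assertion follows from the first.
\end{proof}

\subsection{Type $A_3$ case}

\begin{prop}\label{p:A3}
We have $GT_{A_3}(k\rho) \sim [0,k]^6$.
\end{prop}

\begin{proof}
Write $(s,t) \coloneqq (s_1, s_2)$. The functions \eqref{eq:lengths} are $k - [s]_+$, $k - [-s]_+ - [t]_+$ and $k - [-t]_+$. Their sum is $3k - |s| - |t|$ and their maximum is $k$, so
\[
e_1 = \min\{k - |s|,\ k - |t|,\ k + s - t\},\qquad e_2 = 2k - |s| - |t|.
\]
Let $c$ be the bottom entry of the array minus $b_2$. Since $b_1 - b_2 = k + s - t$, the polytope $Q$ consists of the points $(s,t,a,b,c)$ satisfying
\begin{gather}
0 \leq a \leq \min\{k - |s|,\ k - |t|,\ k + s - t\},\qquad 0 \leq c \leq k + s - t, \label{eq:Qbase}\\
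0 \leq b \leq 2k - 2a - |s| - |t|. \label{eq:Qfiber}
\end{gather}
By Theorem \ref{t:prism}, it suffices to prove that $[0,k]^5 \sim Q$.

Using \eqref{eq:square} twice, we see that $[0,k]^5$ is equivalent to the family of boxes with side lengths $k - |p|$, $k - |q|$, $k$ over $(p,q) \in \R^2$. By Corollary \ref{c:sorting} (1) and Example \ref{ex:F3}, this family is equivalent to the set of $(p,q,a_1,a_2,a_3)$ with $a_1, a_2, a_3 \geq 0$ and
\[
a_1 \leq k - \max\{|p|, |q|\},\qquad 2a_1 + a_2 \leq 2k - |p| - |q|,\qquad a_1 \leq \ell,\qquad a_3 \leq \ell,
\]
where $\ell \coloneqq 3k - |p| - |q| - 2a_1 - 2a_2$. We now pass to the coordinates $(s,t,a,p,c)$ defined by
\[
t \coloneqq a_1 + a_2 + [p]_+ + [q]_+ - k,\qquad s \coloneqq p + q - t,\qquad a \coloneqq a_1,\qquad c \coloneqq a_3.
\]
This map is a shear \eqref{eq:shear} of $a_2$ by the conical function $-[p]_+ - [q]_+$, followed by a unimodular affine transformation. Since $|p| = 2[p]_+ - p$, we have $\ell = k + s - t$. Using $q = s + t - p$, the remaining inequalities are rewritten as follows:
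\begin{align*}
a_1 \leq k - \max\{|p|,|q|\} &\iff \max\{|p|,\ |p - s - t|\} \leq k - a,\\
a_2 \geq 0 &\iff \max\{-t,\ p - t,\ s - p,\ s\} \leq k - a,\\
2a_1 + a_2 \leq 2k - |p| - |q| &\iff \max\{t,\ t - p,\ p - s,\ -s\} \leq k - a.
\end{align*}
In particular, the image is convex. It is defined by \eqref{eq:Qbase} together with the condition that $p$ lies within distance $k - a$ of each of $0, s, t, s+t$. This condition reads
\[
[s]_+ + [t]_+ - (k - a) \leq p \leq (k - a) - [-s]_+ - [-t]_+.
\]
The interval has length $2k - 2a - |s| - |t|$, as in \eqref{eq:Qfiber}. By Lemma \ref{l:flatten}, the image is equivalent to $Q$.
\end{proof}

\subsection{Type $G_2$ case}

\begin{prop}\label{p:G2}
The string polytope of Example \ref{ex:G2} is equivalent to $GT_{A_3}(k\rho)$.
\end{prop}

\begin{proof}
We use the lattice coordinates
\begin{gather*}
x \coloneqq k - a_6,\qquad y \coloneqq k + a_6 - a_5,\qquad r \coloneqq a_4 - 2a_5,\\
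g \coloneqq k + a_4 - 2a_5 + a_6 - a_3,\qquad \ell \coloneqq g + a_2 - a_3,\qquad c \coloneqq a_1.
\end{gather*}
The inequalities of Example \ref{ex:G2} become
\begin{gather*}
0 \leq x \leq k,\qquad 0 \leq y \leq k,\qquad 0 \leq r \leq k + x - y,\\
0 \leq 2g \leq 2y + r,\qquad g \leq \ell \leq k + x + y - g,\qquad 0 \leq c \leq \ell.
\end{gather*}
When the other coordinates are fixed, $r$ ranges over $2[g - y]_+ \leq r \leq k + x - y$. This interval has length $k + x + y - 2\max\{y, g\}$. By Lemma \ref{l:flatten}, we may replace $r$ by a coordinate $\nu_1$ with
\[
\max\{y,g\} \leq \nu_1 \leq k + x + y - \max\{y,g\}.
\]
Replacing $x$ by $\nu_2 \coloneqq k + x + y - \nu_1$, we arrive at the polytope defined by $0 \leq c \leq \ell$ and
\begin{equation}\label{eq:G2}
\begin{aligned}
\max\{0,\ \nu_1 + \nu_2 - 2k\} &\leq y \leq \min\{k,\ \nu_1,\ \nu_2,\ \nu_1 + \nu_2 - k\},\\
0 &\leq g \leq \min\{\nu_1,\ \nu_2,\ \ell,\ \nu_1 + \nu_2 - \ell\}.
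\end{aligned}
\end{equation}

On the other hand, write the three rows of a point of $GT_{A_3}(k\rho)$ as
\[
(h + \nu_1,\ h,\ h - \nu_2),\qquad (h + g',\ h + g' - \ell),\qquad (h + g' - c),
\]
where $h = k + y'$. Then $(\nu_1, \nu_2, \ell, c, y', g')$ are lattice coordinates, in which $GT_{A_3}(k\rho)$ is defined by $0 \leq c \leq \ell$ and
\begin{equation}\label{eq:A3}
\begin{aligned}
\max\{0,\ k - \nu_1,\ \nu_2 - k\} &\leq y' \leq \min\{k,\ 2k - \nu_1,\ \nu_2\},\\
\max\{0,\ \ell - \nu_2\} &\leq g' \leq \min\{\nu_1,\ \ell\}.
\end{aligned}
\end{equation}
The intervals for $g$ and $g'$ have equal lengths. The intervals for $y$ and $y'$ both have length
\[
\min\{k,\ \nu_1,\ \nu_2,\ 2k - \nu_1,\ 2k - \nu_2,\ \nu_1 + \nu_2 - k,\ 3k - \nu_1 - \nu_2\}.
\]
All affine pieces of the lower bounds in \eqref{eq:G2} and \eqref{eq:A3} vanish at $\nu_1 = \nu_2 = \ell = k$. Hence Lemma \ref{l:flatten} applies to each of the four intervals, and the two polytopes are equivalent.
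\end{proof}

\subsection{Mutation equivalence with the cube}

\begin{thm}\label{t:cube}
Assume that each simple factor of $G$ has type $A_1$, $A_2$, $A_3$, $C_2$ or $G_2$, and let ${\bf s}$ be a seed.
\begin{enumerate}
\item[{\rm (1)}] We have $\Delta(G/B, \mathcal{L}_\lambda, v_{\bf s}) \sim [0,k]^d$ if and only if $\lambda = k\rho$.
\item[{\rm (2)}] The polytopes $\Delta(G/B, \mathcal{L}_{2\rho}, v_{\bf s})^\vee$ and ${\rm conv}(\pm{\bm e}_1, \ldots, \pm{\bm e}_d)$ are combinatorially mutation equivalent in $N_\R$ up to unimodular transformations.
\end{enumerate}
\end{thm}

\begin{proof}
Choose ${\bm i}$ to be a concatenation of reduced words for the simple factors, so that $\Delta_{\bm i}(k\rho)$ is the product of their string polytopes. A factor of type $A_1$ contributes $[0,k]$. The other factors contribute polytopes equivalent to cubes of side $k$, by Propositions \ref{p:A2C2}, \ref{p:A3} and \ref{p:G2}. With Theorem \ref{t:known}, this proves the ``if'' part of (1).

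Conversely, suppose that $\Delta_{\bm i}(\lambda) \sim [0,k]^d$. Comparing Ehrhart polynomials by Weyl's formula, we obtain
\[
\prod_{\alpha > 0} \Bigl(1 + l\,\frac{\langle \lambda, \alpha^\vee \rangle}{\langle \rho, \alpha^\vee \rangle}\Bigr) = (1 + lk)^d
\]
as polynomials in $l$. Every factor on the left must equal $1 + lk$, and hence $\lambda = k\rho$.

Finally, $[0,2]^d$ has a lattice dual, namely the cross-polytope. So (2) follows from (1) and Proposition \ref{p:dual}.
\end{proof}

Every other irreducible root system has at least $9$ positive roots. Thus the hypothesis of Theorem \ref{t:cube} holds whenever $d \leq 8$.

\section{Case of incidence varieties}

In this section, we sort a pair of simplices instead of the sides of a box. Let $G = SL_{n+1}(\C)$ with $n \geq 2$, put $r \coloneqq n - 1$, and write $|x| \coloneqq x_1 + \cdots + x_r$ for $x \in \R_{\geq 0}^r$. After deleting the coordinates which vanish identically, the definition in \cite{FeFL} gives
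\[
FFLV(k\varpi_1 + k\varpi_n) = \{(x,y,z) \in \R_{\geq 0}^r \times \R_{\geq 0}^r \times \R_{\geq 0} \mid |x| \leq k,\ |y| \leq k,\ |x| + |y| + z \leq 2k\}.
\]
We compare it with the product of simplices
\[
\Sigma_k \coloneqq \{y \in \R_{\geq 0}^r \mid |y| \leq k\} \times \{(x,z) \in \R_{\geq 0}^r \times \R_{\geq 0} \mid 2|x| + z \leq 2k\}.
\]
The two factors are the Newton--Okounkov bodies of $(\PP^{n-1}, \mathcal{O}(k))$ and $(\mathcal{Q}^n, \mathcal{O}(k))$ for flags of general linear sections (see \cite{AKL}). So $\Sigma_k$ is a Newton--Okounkov body of the product variety.

\begin{thm}\label{t:incidence}
For all $k \in \Z_{>0}$, we have $FFLV(k\varpi_1 + k\varpi_n) \sim \Sigma_k$. For $k = n$, the duals of these polytopes are combinatorially mutation equivalent in $N_\R$ up to unimodular transformations.
\end{thm}

\begin{proof}
For conical functions $m, m'$ of one variable $t$, put
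\[
P(m, m') \coloneqq \{(t,x,y) \in \R \times \R_{\geq 0}^r \times \R_{\geq 0}^r \mid |x| \leq m(t),\ |y| \leq m'(t)\}.
\]
The substitution $t = |x| + z - k$ identifies the FFLV polytope with $P(k - [-t]_+, k - [t]_+)$, and $\Sigma_k$ with $P(k - |t|, k)$. These two pairs of functions have the same minimum and the same sum. It therefore suffices to prove that the class of a polytope $P(m,m')$ depends only on $\min\{m,m'\}$ and $m + m'$. We do this by carrying out the Robinson--Schensted--Knuth correspondence \cite{Knu} one column at a time.

For $1 \leq i \leq r$, let $P_i$ be the polytope with coordinates $t$, $q$, $\alpha_1, \ldots, \alpha_i$, $\beta_2, \ldots, \beta_i$ and $x_j, y_j \geq 0$ for $i < j \leq r$, which is defined by
\begin{gather*}
\alpha_{j+1} \geq \alpha_j \geq \beta_{j+1} \geq \beta_j \quad (1 \leq j < i),\qquad \beta_i \leq q \leq \alpha_i,\\
q + \sum_{j > i} x_j \leq m(t),\qquad \alpha_i + \beta_i - q + \sum_{j > i} y_j \leq m'(t),
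\end{gather*}
where $\beta_1 \coloneqq 0$. Setting $q = x_1$ and $\alpha_1 = x_1 + y_1$ identifies $P(m,m')$ with $P_1$.

Let $i < r$. In $P_i$, replace $x_{i+1}$ and $y_{i+1}$ by $q' \coloneqq q + x_{i+1}$ and $\sigma \coloneqq \alpha_i + \beta_i + x_{i+1} + y_{i+1}$. The only constraints involving $q$ are then
\[
\max\{\beta_i,\ q' + \alpha_i + \beta_i - \sigma\} \leq q \leq \min\{\alpha_i,\ q'\}.
\]
In $P_{i+1}$, rename $q$ as $q'$ and replace $\alpha_{i+1}$ by $\sigma \coloneqq \alpha_{i+1} + \beta_{i+1}$. The only constraints involving $\beta_{i+1}$ are then
\[
\beta_i \leq \beta_{i+1} \leq \min\{\alpha_i,\ q',\ \sigma - \alpha_i,\ \sigma - q'\}.
\]
The two intervals have the same length, and the remaining constraints of $P_i$ and $P_{i+1}$ coincide. Thus $P_i \sim P_{i+1}$ by Lemma \ref{l:flatten}.

In $P_r$, the functions $m$ and $m'$ occur only in the constraint
\[
\max\{\beta_r,\ \alpha_r + \beta_r - m'(t)\} \leq q \leq \min\{\alpha_r,\ m(t)\}.
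\]
The negative of the lower bound is conical, and the length of the interval is
\[
\min\bigl\{\alpha_r - \beta_r,\ \min\{m, m'\} - \beta_r,\ m + m' - \alpha_r - \beta_r\bigr\}.
\]
One more application of Lemma \ref{l:flatten} proves the first assertion.

For $k = n$, every facet of $\Sigma_k$ has lattice distance $1$ from the point $(1, \ldots, 1)$. Hence $\Sigma_n$ has a lattice dual, and the second assertion follows from Proposition \ref{p:dual}.
\end{proof}

\end{document}
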